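\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\def\R{\mathbb{R}}

\begin{document}
\title[Invariant densities and polynomial mixing]{Integrability of invariant densities and polynomial mixing for unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the invariant density of a topologically exact symmetric S-unimodal map belongs to $L^p$ for some $p>1$ if and only if correlations decay at a polynomial rate, and that it then lies in a Sobolev space of positive order. We also construct quadratic maps whose invariant density is integrable but lies outside any prescribed Orlicz class, and in particular in no $L^p$ with $p>1$. This answers a question of Rivera-Letelier in the negative.
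\end{abstract}

\maketitle

\section{Introduction}

This paper is about the invariant densities of the \emph{quadratic maps}
\begin{equation}\label{def:quad}
f_t(x):=t-x^2,\qquad 1<t\le 2,
\end{equation}
and of more general unimodal maps. We write $c_k$ for the $k$-th image of the critical point $0$, and \emph{acip} for an invariant probability measure $d\mu=\rho\,dx$ that is absolutely continuous. Jakobson \cite{Ja} proved that $f_t$ has an acip for a set of parameters of positive measure, and Lyubich \cite{Ly} that this is so at almost every parameter without an attracting cycle. The fold at the critical point forces a singularity of $\rho$ at $c_1$, and $\rho$ is never in $L^2$.
\smallskip

Below the exponent $2$, the known results start from some form of hyperbolicity. Nowicki and van Strien \cite{NvS} obtained $\rho\in L^p$ for all $p<2$ when $\sum_k|(f_t^k)'(c_1)|^{-1/2}<\infty$. Bruin, Rivera-Letelier, Shen and van Strien \cite{BRSS} weakened this to $|(f_t^k)'(c_1)|\to\infty$, a condition under which correlations decay faster than any power \cite{RLS}. Rivera-Letelier \cite{RL} showed that every exponentially mixing acip of a smooth interval map with non-flat critical points has a density in some $L^p$, $p>1$. As for smoothness, Chazottes, Collet and Schmitt \cite[Appendix C]{CCS} found positive Besov regularity for maps with an exponential Young tower. At Misiurewicz parameters, Sedro \cite{Se} deduced from Ruelle's description of the density \cite{Ru} that $\rho$ is in the Sobolev space $H^s_p$ for $s<1/2$ and $1<p<(1/2+s)^{-1}$.
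\smallskip

We are interested in what happens without such assumptions. Say that an acip $\mu$ of a map $f$ is \emph{polynomially mixing} if there are $C,\beta>0$ such that, for bounded $\phi$, Lipschitz $\psi$ and $n\ge1$,
\begin{equation}\label{eq:mix}
\left|\int\phi\circ f^n\,\psi\,d\mu-\int\phi\,d\mu\int\psi\,d\mu\right|\le Cn^{-\beta}\|\phi\|_{L^\infty}\|\psi\|_{\Lip}.
\end{equation}
Alves, Freitas, Luzzatto and Vaienti \cite[Theorem C]{AFLV} constructed Young towers from such rates, under the extra hypothesis that $\rho\in L^p$ for some $p>1$. Having removed this hypothesis in the exponential case, Rivera-Letelier \cite[\S1.3]{RL} asked whether it holds for \emph{every} acip of a smooth interval map with non-flat critical points. For absolutely continuous self-similar measures, the corresponding statement was recently proved by Kittle and Kogler \cite{KK}.
\medskip

We show that the answer is no, and we determine for which unimodal maps the property does hold.
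\begin{itemize}
\item By Theorem \ref{thm:example}, for any function $\Phi$ with $\Phi(u)/u\to\infty$ there is a topologically exact quadratic map with an acip such that $\int\Phi(\rho)\,dx=\infty$. So no integrability beyond $L^1$ holds in general.
\item By Theorem \ref{thm:equiv}, four properties of an acip are equivalent: its density is in some $L^p$ with $p>1$; its density is in some $H^s_p$ with $s>0$, $p>1$; it is polynomially mixing; it comes from an aperiodic Young tower with tail $O(n^{-1-\beta})$ for some $\beta>0$. Moreover, $\rho\in L^p$ gives \eqref{eq:mix} for every $\beta<p-1$.
\end{itemize}
For unimodal maps, the second result extends the integrability theorem of \cite{RL} from exponential mixing to the weakest possible assumption. It also shows that the $L^p$ hypothesis in \cite{AFLV} follows from the assumed decay of correlations.

The main estimate, Theorem \ref{thm:growth}, needs no invariant measure. It says that the $n$-th image of Lebesgue measure has a fixed positive order of smoothness, with a norm growing at most polynomially in $n$. The examples are built from long passages near a saddle-node. Trapping mechanisms of this kind were used by Johnson \cite{Jo}, Hofbauer and Keller \cite{HK} and Bruin \cite{Br94} to destroy the acip. Here the passages are tuned so that the acip survives.
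\medskip

\begin{remark}\label{rem:setting}
Theorems \ref{thm:growth} and \ref{thm:equiv} are proved for the class $\U$ of self-maps $f$ of $I=[-1,1]$ with the following properties:
\begin{itemize}
\item $f(\pm1)=-1$ and $f(x)=\varphi(|x|^\ell)$, where $\ell>1$, $\varphi\in C^3([0,1])$ and $\varphi'<0$;
\item $f$ has negative Schwarzian derivative away from $0$, and all its periodic orbits are hyperbolic repelling;
\item $c_2<0<c_1$, and $f$ is topologically exact on its core $X=[c_2,c_1]$, that is, every subinterval of $X$ is mapped onto $X$ by all large iterates.
\end{itemize}
After rescaling, $\U$ contains every non-renormalizable map \eqref{def:quad} whose cycles are all repelling. We do not treat maps with several critical points.
\end{remark}

\section{Preliminaries}

Fix $f\in\U$. We write $x_k=f^k(x)$, $|A|$ for the Lebesgue measure of $A$, and $\L$ for the transfer operator of $f$ with respect to Lebesgue measure. Densities are extended by zero to $\R$. Until Section \ref{sec:example}, the constants $C$ and those implicit in $\lesssim$, $\gtrsim$, $\asymp$ depend only on $f$ and on fixed exponents. They may change from line to line.

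Let $\gamma:T\to I$ be the inverse of a monotone branch of an iterate of $f$. Negative Schwarzian derivative makes the positive function $|\gamma'|^{-1/2}$ concave. This gives the Koebe principle \cite[Chapter IV]{dMvS} in the following form.

\begin{lemma}\label{lem:koebe}
The function $|\gamma'|$ is convex, and $|\gamma''(y)/\gamma'(y)|\le2/\dist(y,\partial T)$. Hence $\gamma$ has bounded distortion on the points whose distance to $\partial T$ is at least a given fraction of $|T|$, and
\begin{equation}\label{eq:koebe}
|\gamma'(y)|\,\dist(y,\partial T)\lesssim\dist(\gamma(y),\partial\gamma(T)).
\end{equation}
\end{lemma}

We will also use the theorem of Misiurewicz and Ma\~n\'e \cite[Chapter III]{dMvS}: along orbit segments that avoid a fixed neighbourhood of $0$, derivatives grow at a uniform exponential rate.

\begin{defin}
Let $V\Subset(-1,1)$ be a symmetric open interval. A \emph{pullback} of $V$ of order $k$ is a component of $f^{-k}(V)$. It is \emph{diffeomorphic} if $f^k$ maps it diffeomorphically onto $V$. A time $k\ge0$ is \emph{$V$-good} for $x$ if $x$ lies in a diffeomorphic pullback of $V$ of order $k$. The interval $V$ is \emph{nice} if the forward orbit of $\partial V$ does not meet $V$.
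\end{defin}

If $x_k\in V$, let $P_i\ni x_i$ be the pullback of $V$ of order $k-i$. Then $k$ is $V$-good exactly when no $P_i$ with $i<k$ contains $0$. If two pullbacks of a nice interval meet, the one of larger order is contained in the other. There are arbitrarily small nice intervals, since periodic points accumulate at $0$.

\begin{lemma}\label{lem:exact}
If $V$ is small enough, every interval $J\subset X$ contains diffeomorphic pullbacks of $V$ of all large orders.
\end{lemma}
\begin{proof}
Let $\alpha\in(0,c_1)$ be the fixed point. By exactness, there are preimages of $0$ arbitrarily near $\alpha$. As $0$ is not periodic, a small $V$ has a diffeomorphic pullback near $\alpha$. Applying the local inverse of $f$ at $\alpha$, we get diffeomorphic pullbacks of all large orders that converge to $\alpha$. Now choose $k$ with $f^k(J)=X$. Then $f^k-\alpha$ changes sign at an interior point of $J$. This is not a turning point, so $f^k$ is a local diffeomorphism there, and we pull back once more.
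\end{proof}

Suppose that $0$ is recurrent. The \emph{principal nest} $I^0\supset I^1\supset\cdots$ starts from a nice interval $I^0$, and $I^{m+1}$ is the component containing $0$ of the domain of the first return map to $I^m$. The return to $I^m$ is \emph{central} if the first return of $0$ to $I^m$ lies in $I^{m+1}$. Since $f$ is not renormalizable, infinitely many returns are non-central. We need the real bounds of Martens \cite{Ma} (see also \cite{vSV,LS}).

\begin{theorem}\label{thm:real}
There is $\lambda\in[\frac12,1)$ such that, if $I^0$ is small and the return to $I^{m-1}$ is non-central, then $I^{m+1}\subset\lambda I^m$.
\end{theorem}

The next statement combines results of Blokh and Lyubich \cite{BL} and Keller \cite{Ke90} with Ledrappier's unstable manifold theorem \cite{Le} (see also \cite{Do}).

\begin{theorem}\label{thm:acip}
If $f$ has an acip $\mu$, then $\mu$ is unique, ergodic and supported in $X$, and Lebesgue almost every orbit is equidistributed for $\mu$. Its Lyapunov exponent is positive. For almost every backward orbit $(y_{-k})_{k\ge0}$ in the natural extension, some neighbourhood of $y_0$ pulls back diffeomorphically along the whole backward orbit.
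\end{theorem}

\begin{defin}
An \emph{induced Markov map} is a map $F=f^\tau$, defined almost everywhere on an interval $V\ni0$, with the following properties. The function $\tau\ge1$ is constant on each of countably many disjoint intervals, and $F$ maps each of them diffeomorphically onto $V$. Every branch of every iterate of $F$ extends to a diffeomorphism onto a fixed neighbourhood $\hat V$ of $\overline V$. We call $F$ \emph{aperiodic} if the values of $\tau$ have greatest common divisor $1$.
\end{defin}

By Lemma \ref{lem:koebe}, the domains of the branches of $F^m$ have exponentially small length. Also, $F$ has an ergodic invariant probability density $h$, and $\log h$ has a Lipschitz norm bounded in terms of $V$ and $\hat V$ \cite[Chapter V]{dMvS}. If $\tau$ is integrable, then $f$ has an acip, with density
\begin{equation}\label{eq:tower}
\rho=\frac1Z\sum_{k\ge0}\L^k(h\one_{\{\tau>k\}}),\qquad Z=\int_V\tau h\,dx.
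\end{equation}
By Lemma \ref{lem:koebe} again, Lipschitz functions lift to H\"older functions on the tower over $F$. So Young's results \cite[Theorems 2 and 3]{Yo} read as follows.

\begin{theorem}\label{thm:young}
If $F$ is aperiodic and $|\{\tau>n\}|\lesssim n^{-1-\beta}$ with $\beta>0$, then \eqref{eq:mix} holds, and $\|\L^n\one_V-|V|\rho\|_{L^1}\lesssim n^{-\beta}$.
\end{theorem}

\section{Regularity of the images of Lebesgue measure}

For $u\in L^1(\R)$, put $\omega(u,\epsilon):=\sup_{|z|\le\epsilon}\|u(\cdot+z)-u\|_{L^1}$. This section is devoted to the following estimate.

\begin{theorem}\label{thm:growth}
Let $f\in\U$. There are $C,\kappa>0$ such that, for all $n\ge1$, $\epsilon>0$, Borel sets $A\subset I$ and intervals $J\subset I$,
\[
|f^{-n}(A)|\le Cn^C|A|^\kappa\qquad\text{and}\qquad\omega(\L^n\one_J,\epsilon)\le Cn^C\epsilon^\kappa.
\]
\end{theorem}

We will show that few orbits come close to $0$ before time $n$ (Lemma \ref{lem:hit}), and that the other orbits are not contracted much (Lemma \ref{lem:der}). Both proofs lose a constant factor at each non-central level of the principal nest. This is affordable because only $O(\log n)$ such levels matter up to time $n$.
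\smallskip

Assume first that $0$ is recurrent, and fix a principal nest with $I^0\subset X$ small. Let $m(-1)<m(0)<\cdots$ be the integers $m$ for which the return to $I^{m-1}$ is non-central. Put
\[
V_j:=I^{m(j)},\qquad V_j':=I^{m(j)+1},\qquad N_j:=m(j+1)-m(j),
\]
so that $V_{j+1}\subset V_j'\subset\lambda V_j$. Let $g_j=f^{q_j}:V_j'\to V_j$ be the central branch of the first return map to $V_j$. Then $g_j(0)\in I^{m(j+1)-1}\setminus V_{j+1}$, and
\begin{equation}\label{eq:cascade}
I^{m(j)+i+1}=\{x\in V_j':g_j(x)\in I^{m(j)+i}\},\qquad0\le i<N_j.
\end{equation}
Hence $V_{j+1}$ is the pullback of $V_j$ of order $N_jq_j$ containing $0$. Moreover, $g_j^i(0)\in V_j'\setminus V_{j+1}$ for $0<i<N_j$, and $g_j^{N_j}(0)\in V_j\setminus\overline{V_j'}$. Points of $V_j\subset V_{j-1}'$ need at least $q_{j-1}$ steps to return to $V_j$, so
\[
q_{j+1}\ge N_jq_j+q_{j-1}.
\]
Given $n$, let $L$ be the least $j\ge0$ with $q_j>n$. The last inequality gives
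\begin{equation}\label{eq:levels}
L\lesssim\log(n+1),\qquad\prod_{0\le j<L}\min(N_j,n)\le n^2.
\end{equation}

If $0$ is not recurrent, we take a small nice interval $V_0$ containing no $c_k$ with $k\ge1$, and a nice interval $V_0'\subset\frac12V_0$. We set $q_0=\infty$ and $L=0$. Every visit to $V_0$ is then $V_0$-good, and Lemmas \ref{lem:entry}, \ref{lem:geom} and \ref{lem:run} are not needed.

The first lemma is a standard consequence of niceness, compare \cite{Ma}.

\begin{lemma}\label{lem:entry}
Let $j\ge-1$ and $x_k\in V_j$, and let $P_i\ni x_i$ be the pullbacks of $V_j$.
\begin{enumerate}
\item If $k$ is not $V_j$-good and $i<k$ is the largest index with $0\in P_i$, then either $P_i\subset V_{j+1}$, or $k-i=q_j$ and $P_i=V_j'$.
\item Let $B$ be a symmetric open interval with $V_{j+1}\subset B\subset V_j$. If $k\ge0$ is the first time with $x_k\in B$, then $k$ is $V_j$-good.
\end{enumerate}
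\end{lemma}
\begin{proof}
(1) If $k-i\ge N_jq_j$, then $P_i\subset V_{j+1}$. Otherwise $k-i=aq_j$ with $1\le a<N_j$, since $c_{k-i}\in V_j$. If $a\ge2$, then $P_{k-q_j}$ contains $g_j^{a-1}(0)\in V_j'$. It therefore equals $V_j'$, against the maximality of $i$.

(2) If not, (1) gives $i<k$ with either $x_i\in V_{j+1}\subset B$, or $x_i\in V_j'$ and $g_j(x_i)\in B$. As $B$ lies between two consecutive intervals of the nest, \eqref{eq:cascade} gives $x_i\in B$ in the second case too. This contradicts the choice of $k$.
\end{proof}

\begin{lemma}\label{lem:geom}
Let $j\ge-1$.
\begin{enumerate}
\item For $x\in V_{j+1}'\setminus\{0\}$,
\[
|g_{j+1}'(x)|\gtrsim\left(\frac{|x|}{|V_{j+1}|}\right)^{\ell-1},\qquad\left|\frac{g_{j+1}''(x)}{g_{j+1}'(x)}\right|\lesssim\frac1{|x|}.
\]
\item There is a symmetric set $E\subset V_{j+1}$ such that
\[
|V_{j+1}'|\lesssim(|V_{j+1}|/|V_j|)^{1/\ell}|E|,
\]
with the following property. If $k$ is $V_{j+1}$-good for $x$, $x_k\in E$, and $x_{k'}\in V_{j+1}$ for some $k'>k$, then there is a $V_j$-good time $k''\in(k,k']$ with $x_{k''}\in V_j'$.
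\end{enumerate}
\end{lemma}
\begin{proof}
Write $q=q_{j+1}$. By Lemma \ref{lem:entry}(2) applied to $c_1$, the iterate $f^{q-1}$ has an inverse branch $\gamma$ on $V_j$ with $\gamma(c_q)=c_1$. The interval $W=f^{-1}(\gamma(V_j))$ is the pullback of $V_j$ of order $q>N_jq_j$ containing $0$, so $W\subset V_{j+1}$. For $0<i<q$, the set $f^i(W)$ lies in a pullback of $V_j$ that contains $c_i\notin V_{j+1}$ and does not contain $0$. Hence $f^i(W)\cap V_{j+1}=\emptyset$.

The map $f^q$ sends the right half of $W$ monotonically onto the interval between $c_q\in V_{j+1}$ and an endpoint of $V_j$. Let $0<w_1\le w_2<w_3$ be the points sent to the boundaries of $V_{j+1}$, $V_j'$ and $\frac{1+\lambda}2V_j$. Then $V_{j+1}'=(-w_1,w_1)$. On $\frac{1+\lambda}2V_j$ we have $|\gamma'|\asymp K:=|\gamma'(0)|$, so
\[
w_1^\ell\lesssim K|V_{j+1}|,\qquad w_3^\ell\asymp w_3^\ell-w_2^\ell\asymp K|V_j|.
\]
In particular $K|V_j|\lesssim|V_{j+1}|^\ell$. On $V_{j+1}'$, Lemma \ref{lem:koebe} gives
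\[
|g_{j+1}'(x)|\asymp\frac{|x|^{\ell-1}}K,\qquad\left|\frac{g_{j+1}''(x)}{g_{j+1}'(x)}\right|\lesssim\frac1{|x|}+\frac{|x|^{\ell-1}}{K|V_j|},
\]
and (1) follows.

Put $E=\{w_2\le|x|<w_3\}$. Then $|E|\asymp(K|V_j|)^{1/\ell}$, which is the required estimate. Let $k,k'$ be as in (2). We have $x_{k+q}\in V_j\setminus V_j'$ and $k'>k+q$. Let $k''\le k'$ be the first time after $k+q$ with $x_{k''}\in V_j'$. By Lemma \ref{lem:entry}(2), the pullback $P$ of $V_j$ from time $k''$ to time $k+q$ is diffeomorphic. It lies in $V_j$. It meets the complement of $V_j'$ and does not contain $0$, so it is disjoint from $V_j'$, and $c_q\notin P$. Thus $P$ pulls back diffeomorphically to a subinterval of $W\subset V_{j+1}$ at time $k$. As $k$ is $V_{j+1}$-good, $k''$ is $V_j$-good.
\end{proof}

\begin{lemma}\label{lem:hit}
For $n\ge1$ and $\delta>0$,
\[
|\{x\in I:|x_k|<\delta\text{ for some }0\le k\le n\}|\lesssim n^C\delta^{1/(4\ell)}.
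\]
\end{lemma}
\begin{proof}
For a symmetric interval $T$ and $A\subset T$, put
\[
\cN(T,A):=\int_I\#\{0\le k\le n:k\text{ is $T$-good for $x$ and }x_k\in A\}\,dx.
\]
This equals $\sum_\gamma|\gamma(A)|$, the sum being over the inverse branches on $T$ of $f^0,\dots,f^n$. Let $H(T)=\sum_\gamma|\gamma'(0)|$. By convexity of $|\gamma'|$, we have $\cN(T,A)\ge H(T)|A|$ for symmetric $A$. By bounded distortion, $\cN(T,A)\lesssim H(T)|A|$ for $A\subset\lambda T$. As $\cN(T,T)\le2(n+1)$, we get
\begin{equation}\label{eq:onestep}
\cN(T,A)\lesssim n|A|/|T|\qquad\text{for }A\subset\lambda T.
\end{equation}

Let $E$ be as in Lemma \ref{lem:geom}, and let $k_1<\dots<k_r\le n$ be the $V_{j+1}$-good times at which an orbit lies in $E$. Each interval $(k_i,k_{i+1}]$ contains a $V_j$-good visit to $V_j'$. So does $[0,k_1]$, by Lemma \ref{lem:entry}(2). Therefore $\cN(V_{j+1},E)\le\cN(V_j,V_j')$, and
\[
\cN(V_{j+1},V_{j+1}')\lesssim\frac{|V_{j+1}'|}{|E|}\,\cN(V_{j+1},E)\lesssim\left(\frac{|V_{j+1}|}{|V_j|}\right)^{1/\ell}\cN(V_j,V_j').
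\]
By induction and \eqref{eq:levels},
\begin{equation}\label{eq:flux}
\cN(V_j,V_j')\lesssim n^C|V_j|^{1/\ell},\qquad0\le j\le L.
\end{equation}

We may assume that $\delta$ is small. Let $B=(-\delta,\delta)$, and let $j\le L$ be the largest index with $B\subset V_j$. If an orbit visits $B$ by time $n$, its first visit is $V_j$-good. For $j<L$ this is Lemma \ref{lem:entry}(2), and for $j=L$ it holds because $q_L>n$. If $|V_j|\ge\delta^{1/2}$, we conclude by \eqref{eq:onestep}.

Otherwise $j\ge1$. The first visit to $V_j$ is $V_{j-1}$-good, so the measure to be estimated is at most $\cN(V_{j-1},V_j)$. We bound this by \eqref{eq:onestep} if $|V_{j-1}|\ge\delta^{1/4}$, and by \eqref{eq:flux} if not.
\end{proof}

The next lemma controls the contraction inside one cascade of central returns. Its first step is a one-sided form of Yoccoz's estimate for almost parabolic maps, see \cite{dFdM}.

\begin{lemma}\label{lem:run}
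Let $j\ge0$, $k\ge1$ and $0<\epsilon<1$. Suppose that $g_j^i(y)\in V_j'$ and $|g_j^i(y)|\ge\epsilon|V_j|$ for $0\le i<k$. Then
\[
|(g_j^k)'(y)|\gtrsim\epsilon^C\min(k,N_j)^{-2}.
\]
\end{lemma}
\begin{proof}
After a linear change of coordinates, $V_j=(-1,1)$, $V_j'=(-a,a)$ with $a\le\lambda$, and $g=g_j$ is even and increasing on $[0,a]$, with $g(a)=1$. By Lemma \ref{lem:geom}(1), $g'(x)\gtrsim x^{\ell-1}$ and $|g''(x)|\lesssim g'(x)/x$ on $(0,a]$. Thus $g$ has bounded distortion on $[x/2,x]$, whence $g'(x)\lesssim1/x$ and $|g''(x)|\lesssim1/x^2$.
\smallskip

\emph{Step 1. Let $u\ge\eta>0$, and suppose that $g(x)>x$ on $[u,a]$ and that $g^r(u)$ is defined, $r\ge1$. Then $(g^r)'(u)\gtrsim\eta^Cr^{-2}$.}

Put $d(x)=g(x)-x$, $u_i=g^i(u)$ and $d_i=d(u_i)$. The intervals $[u_i,u_{i+1})$, $i\le r-2$, are disjoint and lie in $[\eta,a]$. So the distortion of $g^{r-1}$ on $[u_0,u_1]$ is at most $\exp(C\int_\eta^1dx/x)=\eta^{-C}$, and
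\[
(g^r)'(u)\gtrsim\eta^Cd_{r-1}/d_0.
\]
Let $M_0=C\eta^{-2}$ bound $|d''|$ on $[u,a]$. Suppose that $d'(x)=-s<0$ and $d(x)<1-\lambda\le d(a)$. Then $d$ decreases on $[x,x+s/M_0]\cap[x,a]$. Hence $x+s/M_0<a$, and $0<d(x+s/M_0)\le d(x)-s^2/(2M_0)$. Where $d\ge1-\lambda$ we use $d'\ge-1$ instead. In all cases $d'\ge-\sqrt{Md}$ on $[u,a]$, with $M=C\eta^{-2}$. Integrating over $[u_i,u_{i+1}]$ gives
\[
\sqrt{d_{i+1}}\ge\sqrt{d_i}-\tfrac12\sqrt M\,d_i.
\]
In terms of $z_i=(Md_i)^{-1/2}$, this yields $z_{i+1}\le z_i+1$ when $z_i\ge1$. When $z_i<1$, the bound $d_{i+1}\gtrsim\eta^{\ell-1}d_i$ yields $z_{i+1}\lesssim\eta^{-C}$. Since $z_0\ge M^{-1/2}$, we obtain $z_{r-1}/z_0\lesssim\eta^{-C}r$. This proves the claim.
\smallskip

\emph{Step 2. If $g^i$ is defined and monotone on $[0,\epsilon]$, $i\ge1$, then $i\le N_j$ and $|g^i([0,\epsilon])|\gtrsim\epsilon^Ci^{-2}$.}

The bound on $i$ holds because $g^{N_j}(0)\notin[-a,a]$. The interval $J=g([0,\epsilon])$ has length $\gtrsim\epsilon^\ell$, so we may assume $i\ge2$. Recall that all fixed points of $g$ are repelling. If $g(0)>0$, then $g(x)>x$ on $[0,a]$, and Step 1 applies on the right half of $J$.

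If $g(0)<0$, then $g$ has a unique fixed point $\zeta\in(0,a)$. We have $|g(0)|>\zeta$, since otherwise $[-\zeta,\zeta]$ would be invariant. By monotonicity, $-J=[u,|g(0)|]$ with $u\ge0$, and $-J$ has the same images as $J$. If its midpoint exceeds $\zeta$, Step 1 applies on its right half. If not, $\zeta-u\ge|J|/2$, and all the images of $-J$ contain $[u,\zeta]$, because $g(u)\le u$.
\smallskip

\emph{Step 3.} We may assume $k\ge2$. Let $T\ni y$ be the maximal interval on which $g^{k-1}$ is defined and monotone. An endpoint of $T$ is either sent to $1$ by $g^{k-1}$, or to $0$ by some $g^r$ with $r\le k-2$. In the first case, its image is at distance at least $1-\lambda$ from $g^{k-1}(y)$. In the second case, $g^{k-1-r}$ is monotone between $0$ and $g^r(y)$, and Step 2 shows that this distance is $\gtrsim\epsilon^C\min(k,N_j)^{-2}$. By \eqref{eq:koebe}, the same lower bound holds for $|(g^{k-1})'(y)|$. The last iterate contributes a factor $\gtrsim\epsilon^{\ell-1}$.
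\end{proof}

\begin{lemma}\label{lem:der}
If $n\ge1$ and $|x_k|\ge\delta$ for $0\le k<n$, then $|(f^n)'(x)|\gtrsim(\delta/n)^C$.
\end{lemma}
\begin{proof}
Put $D_k=|(f^k)'(x)|$, $v_j=\max(|V_j|,\delta)$ and $M_j=\min(N_j,n)$. Call $(k,j)$ \emph{admissible} if $k<n$, $j\ge0$ and $x_k\in V_j$. In that case $v_j=|V_j|$, and we set
\[
\Delta(k,j):=D_k/\dist(x_k,\partial V_j).
\]
Thus $\Delta(k,j)\ge D_k/v_j$, and $\Delta(k,j)\asymp D_k/v_j$ when $x_k\in V_j'$. By \eqref{eq:koebe}, $\Delta(k,j)\gtrsim1$ when $k$ is $V_j$-good.

The map is uniformly expanding outside $V_0'$, and one iterate costs at most a factor of order $\delta^{\ell-1}$. Cutting the orbit at its last visit to $V_0'$, we see that it suffices to prove $\Delta(k,0)\gtrsim(\delta/n)^C$ for admissible $(k,0)$. This is clear if $0$ is not recurrent.

In the recurrent case, we claim the following for every admissible $(k,j)$. Either $\Delta(k,j)\gtrsim n^{-2}\delta^C$, or $j<L$ and there is an admissible $(k',j')$ with $j'>j$ and
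\begin{equation}\label{eq:step}
\Delta(k,j)\gtrsim M_j^{-2}\,(v_{j'+2}/v_j)^C\,\Delta(k',j').
\end{equation}

For $y\in V_{j+1}$ with $|y|\ge\delta$, let $j(y)$ be the largest $i\ge j+1$ with $y\in V_i'$, or $j+1$ if there is none. Then
\begin{equation}\label{eq:depth}
|y|\ge\tfrac12v_{j(y)+2},\qquad\dist(y,\partial V_{j+1})\lesssim\frac{v_j}{v_{j(y)}}\dist(y,\partial V_{j(y)}).
\end{equation}
Starting from $k$, go back by steps of $q_j$ as long as the next time is nonnegative and the orbit is in $V_j'$ at that time. Stop early if a step lands in $V_{j+1}'$. Let $e\le k$ be the time reached.

Suppose that we stopped early. Then $q_j\le n$. Take $k'=e$ and $j'=j(x_e)$. All the points met at our steps have modulus at least $v_{j'+2}/2$, and $D_e\asymp v_{j'}\Delta(e,j')$. So Lemma \ref{lem:run} gives \eqref{eq:step}.

Suppose that we did not. The points met then have modulus at least $v_{j+2}/2$, so
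\[
\Delta(k,j)\gtrsim M_j^{-2}(v_{j+2}/v_j)^C\Delta(e,j).
\]
This follows from Lemma \ref{lem:run} if $e<k$, and is trivial if $e=k$. If $e$ is $V_j$-good, we obtain the first alternative. Otherwise $q_j\le n$, and we pull $V_j$ back from time $e$ until the pullback $W=(-w,w)$ contains $0$, at a time $k'$. By the choice of $e$ and Lemma \ref{lem:entry}(1), $W\subset V_{j+1}$. Put $y=x_{k'}$ and $j'=j(y)$. The pullback at time $k'+1$ is diffeomorphic, and has $f(w)$ as an endpoint. Since $f(y)-f(w)\lesssim w^{\ell-1}(w-|y|)$, inequality \eqref{eq:koebe} gives
\[
\Delta(e,j)\gtrsim\frac{|y|^{\ell-1}D_{k'}}{w^{\ell-1}(w-|y|)}\ge\left(\frac{|y|}{v_j}\right)^{\ell-1}\frac{D_{k'}}{\dist(y,\partial V_{j+1})}.
\]
With \eqref{eq:depth}, this proves \eqref{eq:step} and the claim.

Now apply the claim repeatedly, starting from $(k,0)$. We obtain levels $0=j_0<\dots<j_R$, with $j_r<L$ for $r<R$, and the first alternative holds at $j_R$. The ratios in \eqref{eq:step} telescope. Indeed $v_{j_{r+1}+2}\ge v_{j_{r+3}}$ when $r+3\le R$, and $\delta\le v_j\le1$ for all $j$, so
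\[
\prod_{r<R}\frac{v_{j_{r+1}+2}}{v_{j_r}}\ge\delta^3.
\]
By \eqref{eq:levels}, the factors $M_{j_r}^{-2}$ and the $R\le L$ implicit constants have a product $\gtrsim n^{-C}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
For $x\in J$, let $T\ni x$ be the maximal subinterval of $J$ on which $f^n$ is monotone, and put
\[
r_n^J(x):=\dist(x_n,\partial f^n(T)).
\]
Suppose that $\dist(x,\partial J)\ge\delta$ and $|x_k|\ge2\delta$ for all $k<n$. Consider the largest interval around $x$ in $J$ whose points stay outside $(-\delta,\delta)$ at all times $k<n$. For each of its endpoints $z$, there is $k<n$ with $|f^k([x,z])|\ge\delta$. By Lemma \ref{lem:der}, $r_n^J(x)\gtrsim\delta(\delta/n)^C$. Choosing $\delta$ in terms of $\epsilon$ and $n$, and using Lemma \ref{lem:hit}, we find $\kappa>0$ such that
\begin{equation}\label{eq:short}
|\{x\in J:r_n^J(x)\le\epsilon\}|\lesssim n^C\epsilon^\kappa.
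\end{equation}

At points at distance at least $\epsilon$ from $\partial f^n(T)$, the inverse $\gamma$ of $f^n|_T$ satisfies $|\gamma'|\lesssim|T|/\epsilon$, by \eqref{eq:koebe}. Summing over $T$ with $J=I$, we get $|f^{-n}(A)|\lesssim n^C\epsilon^\kappa+|A|/\epsilon$. The choice $\epsilon=|A|^{1/2}$ gives the first estimate, with a smaller $\kappa$.

Finally, $\L^n\one_J$ is the sum of the functions $u=|\gamma'|$. Each of them is convex on $f^n(T)=(a,b)$ and vanishes elsewhere. Each set $\{u>s\}$, $s>0$, is thus a union of at most two intervals, one ending at $a$ and the other at $b$. Integrating in $s$ gives
\[
\omega(u,\epsilon)\le2\int_a^{a+\epsilon}u\,dy+2\int_{b-\epsilon}^bu\,dy.
\]
Hence $\omega(\L^n\one_J,\epsilon)\le4|\{r_n^J\le\epsilon\}|$, and \eqref{eq:short} gives the second estimate.
\end{proof}

\section{Integrability and decay of correlations}

We now characterize the maps whose density is better than integrable. Here $H^s_p(\R)$ denotes the space of $u\in L^p(\R)$ with $(1-\partial_x^2)^{s/2}u\in L^p(\R)$.

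\begin{theorem}\label{thm:equiv}
Let $f\in\U$ have an acip $d\mu=\rho\,dx$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\rho\in L^p$ for some $p>1$.
\item[(b)] $\rho\in H^s_p(\R)$ for some $s>0$ and $p>1$.
\item[(c)] $\mu$ satisfies \eqref{eq:mix} for some $\beta>0$.
\item[(d)] $f$ has an aperiodic induced Markov map with $|\{\tau>n\}|\lesssim n^{-1-\beta}$ for some $\beta>0$.
\end{enumerate}
If $\rho\in L^p$, then {\rm(c)} and {\rm(d)} hold for every $0<\beta<p-1$.
\end{theorem}

In this section $V:=V_0'$. A time $k\ge1$ is \emph{regular} for $x$ if it is $V_0$-good and $x_k\in V$. Let $\tau(x)\in\mathbb N\cup\{\infty\}$ be the first regular time of $x$. This way of inducing is that of \cite{Ma,PRL}, and the link between acips and integrable inducing times goes back to \cite{Br95}. We include the proof of the version we need.

\begin{lemma}\label{lem:tower}
If $f$ has an acip, then $F=f^\tau$ is an aperiodic induced Markov map on $V$, and $\int_V\tau\,dx<\infty$. Moreover, $\rho\gtrsim1$ on $X$.
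\end{lemma}
\begin{proof}
Let $k$ be regular for $x$. A pullback of $V_0$ that meets $V_0$ is contained in it. So, for $k'\ge1$, the time $k+k'$ is regular for $x$ if and only if $k'$ is regular for $x_k$. As $V$ is nice, all points of the pullback of $V$ of order $k$ containing $x$ have the same regular times up to $k$. Hence the points with at least $m$ regular times form disjoint intervals. Each is mapped onto $V$ at its $m$-th regular time, with a diffeomorphic extension onto $V_0$.

By Theorem \ref{thm:acip} and the ergodic theorem, there is $r>0$ such that, for $\mu$-almost every $x$, the times $k$ with $r_k^I(x)\ge r$ have positive lower density. By Lemma \ref{lem:exact}, there is a finite family of diffeomorphic pullbacks of $V_0$, all of the same order $q$, with one member in each interval $(y-r/2,y+r/2)$, $y\in X$. Lemma \ref{lem:koebe}, applied to each monotone branch of $f^k$, gives
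\[
|\{x\in I:k+q\text{ is regular for }x\}|\gtrsim|\{x\in X:r_k^I(x)\ge r\}|.
\]
By Fatou's lemma,
\begin{equation}\label{eq:freq}
\liminf_{n\to\infty}\frac1n\int_I\#\{k\le n:k\text{ is regular for }x\}\,dx>0.
\end{equation}

If $\tau$ were infinite on a subset of $V$ of positive measure, the measure of the points with at least $m$ regular times would decay exponentially in $m$. This contradicts \eqref{eq:freq}, so $F$ is an induced Markov map. If $\tau$ were not integrable, the ergodic theorem for $F$ would show that the regular times of almost every point have density zero. This also contradicts \eqref{eq:freq}. By Lemma \ref{lem:exact}, every large integer is a regular time on some subinterval of $V$, hence a sum of values of $\tau$. So $F$ is aperiodic.

Finally, \eqref{eq:tower} gives $\rho\gtrsim1$ on $V$. This bound extends to $X$, since $\rho=\L^k\rho$ and $f^k(V)=X$ for some $k$.
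\end{proof}

Property (c) is stated in terms of $\mu$, whereas Theorem \ref{thm:growth} concerns Lebesgue measure. The next lemma connects the two. It quantifies an observation familiar from Markov extensions \cite{Ke89}: points that follow the critical orbit for a long time have few possible itineraries.

\begin{lemma}\label{lem:away}
Assume \eqref{eq:mix}. Let $K\ge1$ be an integer and $\eta>0$. If the Borel set $A$ is at distance at least $\eta$ from $Q_K:=\{-1,c_1,\dots,c_K\}$, then
\[
\mu(A)\lesssim K^{-\beta/2}+|A|/\eta.
\]
\end{lemma}
\begin{proof}
Fix at most $K$ words in $\{+,-\}^K$. Let $Y$ be the set of points $x$ for which the signs of $x_0,\dots,x_{K-1}$ form one of these words. We first show that
\begin{equation}\label{eq:words}
\mu(Y)\lesssim K^{-\beta/2}.
\end{equation}
We may assume that $K$ is large. Since $\mu$ charges both sides of $0$, there are $\theta<1$ and Lipschitz functions $\psi_\pm\ge\one_{\{\pm x\ge0\}}$ with $\int\psi_\pm\,d\mu<\theta$. Let $m$ be the least integer with $\theta^m\le K^{-1-\beta}$, and let $q=\lfloor K/m\rfloor$. Write $\mathcal P\psi=\L(\psi\rho)/\rho$ for the transfer operator of $\mu$, and put
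\[
G=\{\mathcal P^q\psi_+\le\theta\}\cap\{\mathcal P^q\psi_-\le\theta\}.
\]
By \eqref{eq:mix}, $\mu(X\setminus G)\lesssim q^{-\beta}$. For $\phi\ge0$ we have
\[
\int\psi_\pm\cdot(\one_G\phi)\circ f^q\,d\mu\le\theta\int\phi\,d\mu.
\]
Apply this $m$ times. It shows that the points with prescribed signs at times $0,q,\dots,(m-1)q$, and which lie in $G$ at times $q,\dots,mq$, have measure at most $\theta^m$. Thus $\mu(Y)\lesssim K\theta^m+mq^{-\beta}$. As $m\lesssim\log K$, this proves \eqref{eq:words}.

Let $T$ be a maximal interval of monotonicity of $f^n$. Each endpoint of $T$ is either $\pm1$, or is sent to $0$ by $f^{n-k}$ for some $1\le k\le n$. Its image under $f^n$ is then $-1$ or $c_k$. Call $T$ \emph{old} if $k>K$ for one of its endpoints. In that case, choose $K'=2^iK$ with $K'<k\le2K'$. For $x$ in the interior of $T$, the signs of $x_{n-K'},\dots,x_{n-1}$ are those of $c_{k-K'},\dots,c_{k-1}$. For given $K'$, there are at most $K'$ such words. By \eqref{eq:words}, invariance of $\mu$ and summation over $i\ge0$, the old intervals have total $\mu$-measure $\lesssim K^{-\beta/2}$. By Lemma \ref{lem:tower}, the same bound holds for the Lebesgue measure of their intersection with $X$.

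For the other intervals, $\partial f^n(T)\subset Q_K$, so $|T\cap f^{-n}(A)|\lesssim|T||A|/\eta$ by \eqref{eq:koebe}. Hence
\[
|X\cap f^{-n}(A)|\lesssim K^{-\beta/2}+|A|/\eta.
\]
Since $\mu$ is mixing and $\one_X/\rho$ is bounded, the left side tends to $|X|\mu(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
\emph{(a) implies (d).} We use the induced map of Lemma \ref{lem:tower}. Let $E_n$ be the set of $y\in X$ with no regular time $k\le n$ such that the pullback of $V_0$ of order $k$ containing $y$ avoids $c_1,\dots,c_n$.

Let $x\in V$ with $\tau(x)>2n$, and let $0\le i<n$. Then $x_i\in E_n$. Otherwise, such a pullback containing $x_i$ could be pulled back diffeomorphically $i$ more steps, and $x$ would have a regular time $i+k\le2n$. By \eqref{eq:tower} and H\"older's inequality,
\begin{equation}\label{eq:gain}
n\,|\{x\in V:\tau(x)>2n\}|\lesssim\mu(E_n)\lesssim|E_n|^{1-1/p}.
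\end{equation}

Suppose that $|\{x\in V:\tau(x)>n\}|\lesssim n^{-a}$. This holds for $a=1$, since $\tau$ is integrable. Fix $q$ with $f^q(V)=X$, and let $\tau_m(x)$ be the $m$-th regular time of $x\in V$, where $m>q$. Since $F$ preserves a density $h\asymp1$,
\[
|\{x\in V:\tau_m(x)>n\}|\lesssim m(n/m)^{-a}.
\]
If $\tau_m(x)\le n$, then $\tau_m(x)-q$ is a regular time of $y=x_q$. Let $P\ni y$ be the corresponding pullback of $V_0$. If $0$ is not recurrent, $P$ contains no $c_i$. If $0$ is recurrent, any diffeomorphic pullback of $V_0$ of positive order that meets $V=V_0'$ is contained in $V$. So $P$ lies in the image under $f^q$ of a domain of $F^{m-1}$, and $|P|\lesssim\theta^m$ for some $\theta<1$. In both cases, $y\notin E_n$ unless $y$ is within $C\theta^m$ of one of $c_1,\dots,c_n$. Taking for $m$ a large multiple of $\log n$, we get, for $n\ge2$,
\[
|E_n|\lesssim m^{1+a}n^{-a}+n\theta^m\lesssim n^{-a}(\log n)^{1+a}.
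\]
By \eqref{eq:gain}, the exponent $a$ can be replaced by any exponent smaller than $1+(1-1/p)a$. The iterates of this affine map converge to $p$, so the tail estimate holds for every $a<p$.
\smallskip

\emph{(d) implies (c) and (b).} Theorem \ref{thm:young} gives (c), with the same $\beta$. For (b), we balance a rate of convergence against the growth of a stronger norm, as is done for mollified observables in \cite{Se}. By Theorems \ref{thm:young} and \ref{thm:growth},
\[
\omega(\rho,\epsilon)\lesssim n^{-\beta}+n^C\epsilon^\kappa\qquad\text{for all }n\ge1.
\]
Taking $n\asymp\epsilon^{-\kappa/(C+\beta)}$ gives $\omega(\rho,\epsilon)\lesssim\epsilon^\sigma$ for some $\sigma\in(0,1)$. So $\rho$ belongs to the Besov space $B^\sigma_{1,\infty}(\R)$. This space embeds in $H^s_p(\R)$ when $1<p<\infty$ and $s<\sigma-1+1/p$, see \cite[\S2.7.1]{Tr}. Thus (b) holds, and (b) clearly implies (a).
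\smallskip

\emph{(c) implies (a).} Given $K$, put $\eta=|X|/(8K+8)$. Let $\psi:I\to[0,1]$ vanish on the $\eta$-neighbourhood of $Q_K$ and equal $1$ outside its $2\eta$-neighbourhood, with $\|\psi\|_{\Lip}\lesssim K$. Then $\psi=1$ on at least half of $X$, so $\int\psi\,d\mu\gtrsim1$. For a Borel set $A$, we use in turn \eqref{eq:mix}, Lemma \ref{lem:away} and Theorem \ref{thm:growth}:
\begin{align*}
\mu(A)&\lesssim\mu\big(f^{-n}(A)\cap\{\psi>0\}\big)+Kn^{-\beta}\\
&\lesssim K^{-\beta/2}+Kn^C|A|^\kappa+Kn^{-\beta}.
\end{align*}
Take $n=\lceil K^{1+1/\beta}\rceil$, and then $K$ comparable to a small negative power of $|A|$. This gives $\mu(A)\lesssim|A|^\sigma$ for some $\sigma\in(0,1)$. For $A=\{\rho>S\}$ it follows that $|A|\lesssim S^{-1/(1-\sigma)}$. Hence $\rho\in L^p$ for $p<1/(1-\sigma)$.
\end{proof}

\section{Quadratic maps without higher integrability}\label{sec:example}

We return to the family \eqref{def:quad}, and show that the properties in Theorem \ref{thm:equiv} can fail. Let $\alpha_t$ be the positive fixed point of $f_t$. Let $\M$ be the set of $t\in(1,2)$ such that $f_t^2(0)<-\alpha_t$ and some iterate of $f_t$ maps $0$ to $\alpha_t$. This set is not empty. Indeed, $f_t^3(0)$ moves from $\alpha_t$ to $-2$ as $t$ goes from the last parameter with $f_t^2(0)=-\alpha_t$ to $2$, so it equals $-\alpha_t$ on the way.

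\begin{theorem}\label{thm:example}
Let $\Phi:[0,\infty)\to[0,\infty)$ be a Borel function with $\Phi(u)/u\to\infty$ as $u\to\infty$. Arbitrarily close to any point of $\M$ there is a parameter $t$ such that $f_t$ belongs to $\U$ up to rescaling, and has an acip whose density satisfies
\[
\int_{c_2}^{c_1}\Phi(\rho_t(x))\,dx=\infty.
\]
For $\Phi(u)=u\log(2+u)$, this density lies in no $L^p$ with $p>1$.
\end{theorem}

For $t\in\M$, all cycles of $f_t$ are repelling, and there is an acip $d\mu_t=\rho_t\,dx$ by \cite{NvS}. Such a map is not renormalizable. Indeed, a cycle of intervals through $0$ would contain $\alpha_t$ in each of its members. It would then have period $2$, and the member containing $0$ would lie in $[-\alpha_t,\alpha_t]$, against $f_t^2(0)<-\alpha_t$.

The transfer operator $\L_t$ of $f_t$ on $L^1(\R)$ is that of $x\mapsto-x^2$ followed by a translation by $t$, a fact also used in \cite{Se}. In particular, $(t,u)\mapsto\L_tu$ is continuous from $\R\times L^1(\R)$ to $L^1(\R)$. The theorem will follow by repeating the perturbation below, which moves a small but definite mass onto an arbitrarily small set.

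\begin{proposition}\label{prop:perturb}
Let $t_0\in\M$. There is $C_0>0$ such that, for every $\epsilon\in(0,1)$ and $\eta>0$, there are $t\in\M$ and a Borel set $A$ with
\[
|t-t_0|<\eta,\qquad\|\rho_t-\rho_{t_0}\|_{L^1}\le C_0\epsilon,\qquad|A|<\eta,\qquad\mu_t(A)\ge\epsilon/C_0.
\]
\end{proposition}
\begin{proof}
In this proof, implicit constants depend only on $t_0$. We construct $t$ in terms of a large integer $m$, and $o(1)$ refers to $m\to\infty$ with $\epsilon$ fixed.
\smallskip

\emph{Step 1: a nice interval.} Fix $k$ with $f_{t_0}^k(0)=\alpha_{t_0}$, and let $\gamma_t(x)=\sqrt{t-x}$. At $t_0$, the $\gamma_t$-orbits of $0$ and $-\alpha_t$ are defined, and are positive after the first step. The decreasing map $\gamma_t$ has no cycle of period two, since the two points of period two of $f_t$ have product $1-t<0$. So both orbits converge to $\alpha_t$, from alternate sides.

Fix a small symmetric interval $\hat U$ whose closure avoids the postcritical orbit of $f_{t_0}$, the $\gamma_{t_0}$-orbit of $-\alpha_{t_0}$, and the closures of the sets $\gamma_{t_0}^m(\hat U)$, $m\ge1$. The iterate $f_{t_0}^k$ maps small neighbourhoods of $0$ onto one-sided neighbourhoods of $\alpha_{t_0}$. Hence there is a small $a_0>0$ that $f_{t_0}^k$ sends into the $\gamma_{t_0}$-orbit of $-\alpha_{t_0}$. We may assume that $U=(-a_0,a_0)\Subset\frac12\hat U$, and that the orbit of $f_{t_0}(a_0)$ avoids the closure of $\hat U$. This orbit ends at $\alpha_{t_0}$ without passing through $0$. So $a_0$ has a continuation for $t$ near $t_0$ with the same properties, and $U$ stays nice.

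Let $R$ be the first return time to $U$ under $f_t$. The points whose bounded orbits never enter $\frac12U$ form a hyperbolic repeller with empty interior. Escape from such a set is exponential, uniformly under small perturbations. The first iterate, which is a fold, only changes the rate. Thus there is $\theta<1$ such that, for all $t$ near $t_0$,
\begin{equation}\label{eq:escape}
|\{x\in U:R(x)>i\}|\lesssim\theta^i.
\end{equation}

\emph{Step 2: choice of the parameter.} Put $\Lambda=2\alpha_{t_0}>1$, $\delta=\Lambda^{-m}$ and $q=k+m$. The analytic function $f_t^k(0)-\alpha_t$ does not vanish at $t=2$, so it has a zero of finite order $\nu$ at $t_0$. Let $t$ range over $[t_0,t_0+\delta^{1/(2\nu)}]$. Since $m|t-t_0|\to0$, we have $|(\gamma_t^m)'|\asymp\delta$ on $\hat U$, and $\gamma_t^m(\hat U)$ lies within $C\delta$ of $\alpha_t$. It lies on a side of $\alpha_t$ given by the parity of $m$. Meanwhile $|f_t^k(0)-\alpha_t|$ grows from $0$ to order $\delta^{1/2}$. So, for all large $m$ of one parity, there is a parameter interval over which $f_t^k(0)$ crosses $\gamma_t^m(\overline U)$ from one end to the other.

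For these parameters, the first return map to $U$ has a central branch $g=f_t^q:U'\to U$, where $U'=(-a_1,a_1)$. The sets $f_t^i(\overline{U'})$, $0<i<q$, avoid $\hat U$. By the chain rule and Lemma \ref{lem:koebe},
\begin{equation}\label{eq:g}
a_1\lesssim\sqrt\delta,\qquad|g'(x)|\asymp|x|/\delta,\qquad|g''(x)/g'(x)|\lesssim1/|x|.
\end{equation}
Conjugating $g$ by $x\mapsto-x$ if necessary, we assume that $g$ increases on $[0,a_1]$, so that $g(a_1)=a_0$.

Restrict to a parameter segment along which $g(0)$ goes from $a_0$ to $0$ and stays nonnegative. Suppose that $g^N(0)$ is defined on a terminal part of this segment, and equals $a_0$ at the start of that part. This holds for $N=1$. Since $g^N(0)=0$ at the end, there is a last parameter with $g^N(0)=a_1$. From there on $g^{N+1}(0)$ is defined, and it starts at $a_0$. By induction, for every $N\ge1$ there is a parameter with
\[
0<g(0)<g^2(0)<\dots<g^{N+1}(0)=a_0.
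\]
We choose such a parameter $t$ for
\[
N:=\lfloor\epsilon/(q\delta)\rfloor.
\]
As $a_0$ is a preimage of $\alpha_t$, we have $t\in\M$. Also $t\to t_0$ as $m\to\infty$.

Put $a_b=g^{N+1-b}(0)$ for $0\le b\le N+1$, so that $g(a_{b+1})=a_b$. By \eqref{eq:g}, $g(x)-g(0)\asymp x^2/\delta$. Hence $a_{b+1}\le C\sqrt{\delta a_b}\le a_b/2+C\delta$. Moreover, if $g(0)/\delta$ were small, the orbit of $0$ would stay in $[0,2g(0)]$. Therefore
\begin{equation}\label{eq:ab}
\delta\lesssim a_b\lesssim2^{-b}\sqrt\delta+\delta,\qquad1\le b\le N.
\end{equation}

\emph{Step 3: an induced map.} For $x\in U$, define $b(x)\in\{0,\dots,N\}$ by $a_{b(x)+1}\le|x|<a_{b(x)}$. Then $g^{b(x)}(x)\in U\setminus U'$. Put
\[
\tau(x):=q\,b(x)+R(g^{b(x)}(x)).
\]
In words, we iterate the first return map until a non-central branch has been used once.

We check that $F=f_t^\tau$ is an induced Markov map on $U$, with extensions onto $\hat U$. It suffices to see that a visit $x_n\in U$ is $\hat U$-good unless $n\ge q$ and $x_{n-q}\in U'$. The postcritical orbit meets $\hat U$ only at the times $q,2q,\dots,(N+1)q$. So the first pullback of $\hat U$ along the orbit that contains $0$, if there is one, has order $bq$ with $1\le b\le N+1$. The pullback of order $q$ then contains $c_{(b-1)q}\in\overline{U'}$, and hence $0$. Thus $b=1$, and $f_t^q$ is unimodal on this pullback. As $x_n\in U$, it follows that $x_{n-q}\in U'$.

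Next we estimate $\int_{U'}\tau\,dx$. By \eqref{eq:ab} and the choice of $N$,
\[
\int_{U'}q\,b(x)\,dx=2q\sum_{b=1}^Na_b\lesssim\epsilon+o(1).
\]
For $1\le b<N$, the map $g^b$ sends $[a_{b+1},a_b)$ onto $[a_1,a_0)$. Its distortion is at most $\exp(C\int_{a_N}^{a_1}dx/x)\le\delta^{-C}$. On $[0,a_N)$, the map $g^N$ is a fold followed by $g^{N-1}$. So for Borel sets $B\subset U$,
\[
|\{x\in U':g^{b(x)}(x)\in B\}|\lesssim\delta^{-C}|B|^{1/2}.
\]
With \eqref{eq:escape}, this gives
\[
\int_{U'}R(g^{b(x)}(x))\,dx\lesssim\sum_{i\ge0}\min\big(\sqrt\delta,\ \delta^{-C}\theta^{i/2}\big)\lesssim\sqrt\delta\log\frac1\delta=o(1).
\]
Hence $\int_{U'}\tau\,dx\lesssim\epsilon$ for large $m$. Formula \eqref{eq:tower} now describes $\rho_t$, with $Z\asymp1$ and with a density $h\asymp1$ that is uniformly Lipschitz on $U$.
\smallskip

\emph{Step 4: the density moves little.} Fix $M$ with $\theta^M\le\epsilon$, and write $\rho_t=u_t+w_t$, where $u_t$ is the sum of the first $M$ terms in \eqref{eq:tower}. By Step 3 and \eqref{eq:escape}, $\|w_t\|_{L^1}\lesssim\epsilon$. For $i<M<q$, the set $\{\tau>i\}=\{R>i\}$ is a union of intervals whose number is bounded in terms of $M$. So the functions $h\one_{\{\tau>i\}}$ have uniformly bounded variation. By the continuity of $\L_t$, the family $u_t$ is relatively compact in $L^1$ as $m\to\infty$.

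Let $u$ be a limit point. Since $\L_t^nu_t-u_t=w_t-\L_t^nw_t$, we have $\|\L_{t_0}^nu-u\|_{L^1}\lesssim\epsilon$, uniformly in $n$. By Theorem \ref{thm:acip}, the Ces\`aro averages of $\L_{t_0}^nu$ converge weakly, as measures, to $\rho_{t_0}\int u\,dx$. As $|1-\int u\,dx|\lesssim\epsilon$, we get $\|u-\rho_{t_0}\|_{L^1}\lesssim\epsilon$. Therefore $\|\rho_t-\rho_{t_0}\|_{L^1}\lesssim\epsilon$ for large $m$.
\smallskip

\emph{Step 5: concentration.} Let $b_0=\lceil\log_2(1/\delta)\rceil$, so that $b_0=o(N)$ and $a_{b_0}\lesssim\delta$. Put
\[
A:=\bigcup_{0\le i<q}f_t^i\big((-a_{b_0},a_{b_0})\big).
\]
Since $|(f_t^i)'(x)|\lesssim|x|/\delta$ on $U'$ for $1\le i<q$, each of these intervals has length $\lesssim\delta$. So $|A|\lesssim q\delta=o(1)$. If $|x|<a_N$, then $|g^i(x)|<a_{b_0}$ for $i\le N-b_0$. Such a point spends at least $q(N-b_0)$ iterates in $A$ before time $\tau(x)$. By \eqref{eq:tower} and \eqref{eq:ab},
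\[
\mu_t(A)\gtrsim a_N\,q\,(N-b_0)\gtrsim\epsilon
\]
for large $m$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Replacing $\Phi$ by a smaller function, we may assume that $\Phi(u)\le u^{3/2}$. Fix $t_0\in\M$ and a small $\eta>0$. We choose parameters $t_j\in\M$, numbers $m_j,S_j>0$ and sets $A_j$ by induction on $j\ge1$.

Given $t_{j-1}$, let $C_0$ be its constant in Proposition \ref{prop:perturb}. Take $\epsilon\in(0,1)$ with $C_0\epsilon\le2^{-j}\min(1,m_1,\dots,m_{j-1})$, and put $m_j=\epsilon/C_0$. Choose $S_j$ with $u/\Phi(u)\le m_j/j$ for all $u\ge S_j$. The proposition provides $t_j$ and $A_j$ such that
\begin{gather*}
|t_j-t_{j-1}|<2^{-j}\eta,\qquad\|\rho_{t_j}-\rho_{t_{j-1}}\|_{L^1}\le C_0\epsilon,\\
|A_j|<\frac{m_j}{jS_j},\qquad\mu_{t_j}(A_j)\ge m_j.
\end{gather*}
The parameters converge to some $t$ with $|t-t_0|<\eta$, and the densities converge in $L^1$ to a probability density $\rho$. By continuity $\L_t\rho=\rho$, so $f_t$ has an acip with density $\rho_t=\rho$. By construction, $\int_{A_j}\rho\,dx\ge m_j/2$. If $B=\int\Phi(\rho)\,dx$ were finite, splitting $A_j$ according to whether $\rho\le S_j$ would give
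\[
\frac{m_j}2\le S_j|A_j|+B\,\frac{m_j}j\le(1+B)\frac{m_j}j
\]
for all $j$, which is impossible.

It remains to see that $f_t\in\U$. A non-repelling cycle would attract almost every point, so all cycles are repelling. The critical point is not preperiodic, since otherwise $\rho\in L^{3/2}$ by \cite{NvS}. Suppose that $f_t$ had a restrictive interval $J$ of period $q\ge2$. Its boundary would contain a repelling periodic point, and $f_t^q(0)$ would lie in the interior of $J$. This situation persists under perturbation, whereas the maps $f_{t_j}$ are not renormalizable. So $f_t$ is not renormalizable, and it belongs to $\U$ by Remark \ref{rem:setting}.
\end{proof}

\end{document}
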